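# The limit laws of stationary martingale difference fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all scaling limits of stationary, square integrable fields of martingale differences on $\mathbb Z^d$, for every $d$. For an ergodic field the limit is a sum, over the set partitions of $\{1,\dots,d\}$, of products of independent Brownian sheets, and every such sum occurs. The same Gaussian chaos describes sums over arbitrary Følner sets. This solves a problem of Giraudo, Lesigne and Volný that was open even for $d=2$. We obtain necessary and sufficient conditions for a normal limit, and an invariance principle under Hannan's condition for every ergodic action. The proof rests on a Hoeffding-type decomposition that holds in a suitable extension of any ergodic $\mathbb Z^d$-action.

## 1. Introduction

Call a strictly stationary, square integrable field $X=(X_i)_{i\in\mathbb Z^d}$ a *martingale difference field* if
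$$\mathbb E\,(X_0\mid X_i:\ i_q<0)=0\qquad (q=1,\dots,d).$$
This includes all stationary orthomartingale differences; we do not require a commuting filtration. For $m\in\mathbb N^d$, where $\mathbb N=\{1,2,\dots\}$, put $S_m=\sum_{\mathbf 1\le i\le m}X_i$ and $\langle m\rangle=m_1\cdots m_d$. We write $m\to\infty$ when $\min_q m_q\to\infty$.

For $d=1$, ergodicity forces $S_m/\sqrt m$ to be asymptotically normal. For $d\ge2$ it does not, as the example $X_{ij}=\xi_i\eta_j$ of Wang and Woodroofe [WW] shows. Martingale approximation reduces many limit theorems for random fields to this class, so the basic question is what the limit is.

### 1.1 Previous results

* Volný and Wang [VW] proved convergence to a Brownian sheet for functions of an i.i.d. field under Hannan's condition. Klicnarová, Volný and Wang [KVW] treated weighted sums and Følner sets in the same setting.
* Volný [V15] and Cuny, Dedecker and Volný [CDV] obtained Gaussian limits when one coordinate shift is ergodic.
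* Volný [V19, V26] proved that for orthomartingales $S_m/\langle m\rangle^{1/2}$ always converges to some mixture $N(0,\eta^2)$ of normal laws.
* Giraudo, Lesigne and Volný [GLV] identified the limit when the action is a product of $d$ one-dimensional systems. For $d=2$ they gave an entropy criterion for the existence of a non-normal limit. They also showed that the limit can be non-normal when $X_0$ is orthogonal to the natural factor of product type.

The identification of the limit in general is posed as an open problem in [GLV] and again in [V26].

### 1.2 The limit theorem

Let $[d]=\{1,\dots,d\}$. For $B\subset[d]$, let $i_B$ be the restriction of $i$ to $B$. A *coefficient family* is a collection $\alpha=(\alpha_\pi)$, indexed by the partitions $\pi$ of $[d]$, with $\alpha_\pi\in\ell^2(\mathbb N^\pi)=\bigotimes_{B\in\pi}\ell^2$.

For $\emptyset\ne B\subset[d]$ and $k\in\mathbb N$, let $\xi^B_{j,k}$ ($j\in\mathbb Z^B$) be independent standard normal variables, and let $W^B_k$ be independent standard Brownian sheets on $[0,\infty)^B$. Define, as orthogonal series in $L^2$,
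$$Z^\alpha_i=\sum_\pi\sum_{k\in\mathbb N^\pi}\alpha_\pi(k)\prod_{B\in\pi}\xi^B_{i_B,k_B},\qquad
\mathcal Z^\alpha(t)=\sum_\pi\sum_{k\in\mathbb N^\pi}\alpha_\pi(k)\prod_{B\in\pi}W^B_{k_B}(t_B).$$

Put $\tau^ja(i)=a(i+j)$. A sequence of weights $a_n\in\ell^2(\mathbb Z^B)$ is *admissible* if it is bounded and $a_n-\tau^ja_n\to0$ in $\ell^2$ for each $j\in\mathbb Z^B$. An example is $a_n=(\#\Gamma_n)^{-1/2}\mathbf 1_{\Gamma_n}$ for any Følner sequence $(\Gamma_n)$.

**Theorem A.** *For every ergodic martingale difference field $X$ there is a coefficient family $\alpha$, with $\sum_\pi\|\alpha_\pi\|^2=\mathbb EX_0^2$, such that the following hold.*

*(a) For all admissible weights on $\mathbb Z^d$,*
$$\mathbb E\exp\Big(\mathrm i\sum_j a_n(j)X_j\Big)-\mathbb E\exp\Big(\mathrm i\sum_j a_n(j)Z^\alpha_j\Big)\longrightarrow0 .$$

*(b) As $m\to\infty$, the process $\langle m\rangle^{-1/2}S_{\lfloor m_1t_1\rfloor,\dots,\lfloor m_dt_d\rfloor}$ converges in law in $D([0,1]^d)$ to a continuous version of $\mathcal Z^\alpha$.*

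*Moreover:*

*(c) Every coefficient family occurs, even for an orthomartingale with a commuting filtration. The processes $\mathcal Z^\alpha$ and $\mathcal Z^\beta$ have the same law if and only if there are linear isometries $V_B,V'_B:\ell^2\to\ell^2$ with $(\bigotimes_{B\in\pi}V_B)\alpha_\pi=(\bigotimes_{B\in\pi}V'_B)\beta_\pi$ for all $\pi$.*

### 1.3 The structure theorem

A *system* is a standard probability space with an ergodic measure preserving action $(T^i)_{i\in\mathbb Z^d}$, generated by $T_1,\dots,T_d$. Write $U^ig=g\circ T^i$. Let $\mathcal J_B$ be the $\sigma$-field of sets invariant under every $T_q$ with $q\notin B$.

A *cut* of $B$ is a set $C$ with $\emptyset\neq C\subsetneq B$. For $y\in\ell^2(\mathbb Z^B)$, let $|y|$ be the Euclidean norm. Let $|y|_C\le|y|$ be the operator norm of $y$ viewed as a matrix with rows indexed by $\mathbb Z^C$ and columns by $\mathbb Z^{B\setminus C}$.

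For $g\in L^2(\mathcal J_B)$ and $a\in\ell^2(\mathbb Z^B)$, define the random array
$$a\cdot g=(a(i)\,U^ig)_{i\in\mathbb Z^B}.$$
For $m\in\mathbb N^B$ let $u_m=\langle m\rangle^{-1/2}\mathbf 1_{[\mathbf 1,m]}$. We say that $g$ is *flat along $C$* if $\mathbb E|u_m\cdot g|_C^2\to0$ as $m\to\infty$. Let $K_B$ be the space of $g\in L^2(\mathcal J_B)$ that are flat along every cut of $B$. If $B$ is a singleton, then $K_B=L^2(\mathcal J_B)$.

**Theorem B.** *Every system has an ergodic extension in which*
$$L^2=\bigoplus_\pi\ \bigotimes_{B\in\pi}K_B ,$$
*where the sum runs over the partitions of $[d]$ and tensor products are realized by multiplication of functions. If $f$ generates a martingale difference field, then in this extension*
$$f=\sum_\pi\sum_k\alpha_\pi(k)\prod_{B\in\pi}g^B_{k_B},\tag{1}$$
*where each $(g^B_k)_k$ is an orthonormal family in $K_B$ of martingale differences in the directions of $B$.*

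The families may be finite or empty, in which case the unused coefficients are zero. The coefficients in (1) are those of Theorem A. The extension is essential; see Remark 1 in Section 6.

### 1.4 Consequences

Call $g\in L^2(\mathcal J_B)$ a *$B$-difference* if $(U^ig)_{i\in\mathbb Z^B}$ is a martingale difference field on $\mathbb Z^B$. The following statements involve no extension.

**Theorem C.** *(a) For an ergodic martingale difference field the following are equivalent:*

1. *$S_m/\langle m\rangle^{1/2}$ is asymptotically normal.*
2. *$\alpha_\pi=0$ for all $\pi\ne\{[d]\}$, so that $Z^\alpha$ is i.i.d. Gaussian and $\mathcal Z^\alpha$ is a multiple of a Brownian sheet.*
3. *$X_0$ is flat along every cut of $[d]$.*

*(b) A system carries a martingale difference field with a non-normal limit if and only if, for some cut $B$ of $[d]$, it has both a nonzero $B$-difference and a nonzero $B^c$-difference.*

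An ergodic transformation carries a nonzero martingale difference exactly when it has positive entropy. So for $d=2$, part (b) is the criterion of [GLV].

For general $d$, Theorem 2 of the preprint [V26] asserts that a non-normal limit requires every $T_q$ to have positive entropy on $\mathcal I=\bigvee_q\mathcal J_{\{q\}}$. For $d\ge3$ this cannot hold as stated. Take $X_{ijk}=\xi_i\eta_{jk}$ on the shift space of independent standard normals $\xi_i,\eta_{jk}$. The limit is a product of two normal variables, while $T_2$ acts trivially on $\mathcal I=\sigma(\xi)$. All cuts must be taken into account, as in (b).

**Theorem D.** *Let $X$ be an ergodic martingale difference field.*

*(a) Let $d=2$. The $k$-th largest singular value of the matrix $\langle m\rangle^{-1/2}(X_{ij})_{i\le m_1,\,j\le m_2}$ converges in probability to a constant $\lambda_k$. Put $\sigma^2=\mathbb EX_0^2-\sum_k\lambda_k^2\geq 0$. The limit process is*
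$$\sigma W(s,t)+\sum_k\lambda_kW_k(s)W'_k(t),$$
*where the Brownian sheet $W$ and the Brownian motions $W_k,W_k'$ are independent. Thus $\eta^2$ has the law of $\sigma^2+\sum_k\lambda_k^2N_k^2$, with $N_k$ independent standard normals.*

*(b) For any $d$, let $\varepsilon^q_l$ ($q\in[d]$, $l\in\mathbb Z$) be independent fair signs, independent of $X$. For admissible weights,*
$$\mathbb E\Big[\exp\Big(\mathrm i\sum_j a_n(j)X_j\,\varepsilon^1_{j_1}\cdots\varepsilon^d_{j_d}\Big)\,\Big|\,X\Big]-\mathbb E\exp\Big(\mathrm i\sum_j a_n(j)Z_j^\alpha\Big)\to0\quad\text{in }L^2 .$$

Part (b) recovers the limit law from one sample of the field, in the manner of the wild bootstrap for exchangeable arrays [Me].

**Corollary E.** *Consider a system with a stationary commuting filtration and the associated projections $P_j$ of [VW]. Suppose that $f=\sum_jP_jf$ in $L^2$ and that Hannan's condition $\sum_j\|P_0U^jf\|_2<\infty$ holds. Then Theorem A(a),(b) hold for $X_i=U^if$, with the coefficient family of $\sum_jP_0U^jf$.*

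**Sources of ideas.** The fields $Z^\alpha$ are the separately rotatable arrays of Aldous [Al] and Kallenberg [Ka]. Their representation theorem suggested the answer, but we do not use it. The extension comes from Austin's method of sated extensions [Au] and plays the role of Host's magic extension [Ho]. The independence and projection facts in Section 2 generalize observations in [GLV]. Proposition 7 is a martingale analogue of the normality criteria of de Jong [dJ] and Nualart and Peccati [NP]. Lemma 8 is analogous to the decomposition of sequences of Wiener chaos kernels in [As].

## 2. Preliminaries

We write $\|\cdot\|$ for the $L^2$ norm and identify a function with its lifts to extensions. For matrices, $|\cdot|$ is the Hilbert–Schmidt norm and $|\cdot|_{\rm op}$ the operator norm.

By the mean ergodic theorem, $\mathbb E(g\mid\mathcal J_B)$ is the limit of the averages of $U^jg$ over boxes in $\mathbb Z^{B^c}$. In particular it does not change on passing to an extension.

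The group $\mathbb Z^B$ acts ergodically on $\mathcal J_B$ and trivially on $\mathcal J_{B^c}$. Averaging over $\mathbb Z^B$ shows that these two $\sigma$-fields are independent. Hence the $\mathcal J_B$ attached to disjoint sets $B$ are mutually independent, and multiplication embeds the tensor product of their $L^2$ spaces isometrically in $L^2$.

**Filtrations.** Let $\mathcal I_q$ be the $\sigma$-field of $T_q$-invariant sets. A *filtration* is a family of $\sigma$-fields $\mathcal F^q_l$ ($q\in[d]$, $l\in\mathbb Z$), increasing in $l$, such that
$$T^{-i}\mathcal F^q_l=\mathcal F^q_{l+i_q},\qquad \mathcal I_q\subset\mathcal F^q_l .$$
Put $P^q=\mathbb E(\cdot\mid\mathcal F^q_0)-\mathbb E(\cdot\mid\mathcal F^q_{-1})$ and
$$\mathcal M_B=\{g\in L^2(\mathcal J_B):P^qg=g\text{ for all }q\in B\}.$$
Elements of $\mathcal M_B$ are $B$-differences. For such $g$, the sum $S(a,g)=\sum_{i\in\mathbb Z^B}a(i)U^ig$ has orthogonal terms, so
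$$\|S(a,g)\|=|a|\,\|g\|.\tag{2}$$

The projection $P^q$ commutes with $U^i$ when $i_q=0$. Also $\mathcal J_{B^c}\subset\mathcal I_q$ for $q\in B$. Therefore
$$P^qg\in L^2(\mathcal J_B),\quad P^q(gh)=(P^qg)h\qquad\big(q\in B,\ g\in L^2(\mathcal J_B),\ h\in L^2(\mathcal J_{B^c})\big).\tag{3}$$
In particular $\mathcal M_A\mathcal M_B\subset\mathcal M_{A\cup B}$ for disjoint $A$ and $B$.

**Lemma 1.** *If $f$ generates a martingale difference field in some system, then $f\in\mathcal M_{[d]}$ for the filtration $\mathcal F^q_l=\sigma(U^if:i_q\le l)\vee\mathcal I_q$.*

*Proof.* Let $h$ be a bounded function of $(U^if)_{i_q<0}$. The variables $(fh)\circ T_q^l$, $l\in\mathbb Z$, are orthogonal. By the mean ergodic theorem $\mathbb E(fh\mid\mathcal I_q)=0$. Hence $\mathbb E(f\mid\mathcal F^q_{-1})=0$. ∎

So we may pass to any extension without losing the martingale structure.

**Flatness.** Since
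$$\mathbb E|a\cdot g|_C^2\le\mathbb E|a\cdot g|^2=|a|^2\|g\|^2,\tag{4}$$
the functions flat along $C$ form a closed subspace.

**Lemma 2.** *Let $g\in L^2(\mathcal J_B)$, let $C$ be a cut of $B$, and let $(a_n)$ be admissible on $\mathbb Z^B$.*

*(i) If $g$ is flat along $C$, then $g\perp L^2(\mathcal J_C\vee\mathcal J_{B\setminus C})$.*

*(ii) Suppose $g=g'g''$ with $A\subset B$, $g'\in L^2(\mathcal J_A)$ and $g''\in L^2(\mathcal J_{B\setminus A})$. If $C\cap A$ is a cut of $A$ along which $g'$ is flat, then $g$ is flat along $C$.*

*(iii) If $g$ is flat along $C$, then $\mathbb E|a_n\cdot g|_C^2\to0$.*

*(iv) If $g\in L^2(\mathcal J_C\vee\mathcal J_{B\setminus C})$ and $|a_n|_C\to0$, then $\mathbb E|a_n\cdot g|^2_C\to0$.*

*Proof.* Let $x\in L^\infty(\mathcal J_C)$ and $y\in L^\infty(\mathcal J_{B\setminus C})$.

(i) Averaging $U^i(gxy)=U^ig\,U^{i_C}x\,U^{i_{B\setminus C}}y$ over a box gives
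$$|\mathbb E\,gxy|\le\|x\|_\infty\|y\|_\infty\,\mathbb E|u_m\cdot g|_C\to0 .$$

(ii) The array $u_m\cdot g$ is the tensor product of the independent arrays $u_{m_A}\cdot g'$ and $u_{m_{B\setminus A}}\cdot g''$. Operator norms multiply under tensor products, so $\mathbb E|u_m\cdot g|_C^2\le\|g''\|^2\,\mathbb E|u_{m_A}\cdot g'|^2_{C\cap A}$.

(iii) Tile $\mathbb Z^B$ by cubes of side $L$, and let $\bar a_n$ be the average of $a_n$ on each cube. Admissibility gives $|a_n-\bar a_n|\to0$. The squared operator norm of a block matrix is at most the sum of the squared operator norms of its blocks. By stationarity,
$$\mathbb E|\bar a_n\cdot g|_C^2\le|a_n|^2\,\mathbb E|u_{(L,\dots,L)}\cdot g|_C^2 .$$
Use (4), let $n\to\infty$, and then let $L\to\infty$.

(iv) The matrix $a_n\cdot(xy)$ is $a_n$ multiplied on both sides by diagonal matrices. So $|a_n\cdot(xy)|_C\le\|x\|_\infty\|y\|_\infty|a_n|_C$. Such products $xy$ span a dense subspace, and (4) finishes the proof. ∎

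Say that $C$ *splits* $A$ if $C\cap A$ is a cut of $A$. For a partition $\pi$ of a set $R\subset[d]$, put $H_\pi=\bigotimes_{B\in\pi}K_B\subset L^2(\mathcal J_R)$.

If $\pi\ne\rho$ are partitions of $R$, then after exchanging them if necessary, some $C\in\rho$ splits a block of $\pi$. By (ii), every element of $H_\pi$ is flat along $C$. On the other hand $H_\rho\subset L^2(\mathcal J_C\vee\mathcal J_{R\setminus C})$. By (i), in every system,
$$H_\pi\perp H_\rho\qquad(\pi\neq\rho).\tag{5}$$

## 3. Proof of Theorem B

We construct an extension in which the converse of Lemma 2(i) holds.

For a cut $C$ of $[d]$, let $Q_C=\mathbb E(\cdot\mid\mathcal J_C\vee\mathcal J_{C^c})$. The number $\|Q_Cg\|$ can only increase on passing to an extension. Call a system *sated* if no ergodic extension increases it, for any $g\in L^2$ and any $C$.

**Lemma 3.** *Every system has a sated ergodic extension.*

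*Proof.* Build a tower of ergodic extensions $\Omega_0\leftarrow\Omega_1\leftarrow\cdots$, starting from the given system. As soon as $\Omega_n$ is built, fix a countable dense subset of $L^2(\Omega_n)$. Schedule the pairs $(g,C)$, with $g$ in one of these sets, so that each pair is treated at infinitely many stages. If $(g,C)$ is treated at stage $n$, choose $\Omega_{n+1}$ so that $\|Q_Cg\|$ is within $2^{-n}$ of its supremum over all ergodic extensions of $\Omega_n$.

The inverse limit $\Omega_\infty$ is ergodic. An ergodic extension of $\Omega_\infty$ extends every $\Omega_n$. For a scheduled pair, it therefore increases $\|Q_Cg\|$ by at most $2^{-n}$ for infinitely many $n$, hence not at all. The scheduled functions are dense in $L^2(\Omega_\infty)$. ∎

**Lemma 4.** *In a sated system, let $C$ be a cut of $B$, and let $g\in L^2(\mathcal J_B)$ be orthogonal to $L^2(\mathcal J_C\vee\mathcal J_{B\setminus C})$. Then $g$ is flat along $C$.*

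*Proof.* We first reduce to $B=[d]$. For $x\in L^\infty(\mathcal J_C)$ and $y\in L^\infty(\mathcal J_{C^c})$, the ergodic average $\mathbb E(y\mid\mathcal J_B)$ is $\mathcal J_{B\setminus C}$-measurable. Hence $\mathbb E\,gxy=\mathbb E[gx\,\mathbb E(y\mid\mathcal J_B)]=0$, that is, $Q_Cg=0$. The $d$-dimensional array $u_m\cdot g$ is the tensor product of $u_{m_B}\cdot g$ with a unit vector, so the two arrays have the same norm $|\cdot|_C$.

So let $B=[d]$. Bounded functions of the form $h-Q_Ch$ are dense in $\ker Q_C$, so we may assume $|g|\le1$. Passing to a topological model, we may also assume that the space $(\Omega,\mu)$ is compact metric, that the $T_q$ are homeomorphisms, and that $g$ is continuous.

Suppose that $g$ is not flat along $C$. Then $\mathbb E|u_m\cdot g|_C^4\ge\delta>0$ along some sequence $m\to\infty$. For $i\in\mathbb Z^C$ and $j\in\mathbb Z^{C^c}$, put $G_{ij}=g(T^{i+j}\omega)$. Let $\mathbb Z^d$ act on the compact space
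$$\tilde\Omega=\Omega\times[-1,1]^{\mathbb Z^C}\times[-1,1]^{\mathbb Z^{C^c}}\quad\text{by}\quad\tilde T^{i+j}(\omega,x,y)=(T^{i+j}\omega,\tau^ix,\tau^jy).$$
Choose $\omega$ with law $\mu$ and, independently, $(i',j')$ uniformly in $[\mathbf 1,m]$. For all $i$ and $j$, set
$$x_i=G_{ij'}G_{i'j'},\qquad y_j=G_{i'j}.$$
Let $\nu_m$ be the average, over $(i,j)\in[\mathbf 1,m]$, of the laws of $\tilde T^{i+j}(\omega,x,y)$. Its first marginal is $\mu$. Writing $M$ for the matrix $u_m\cdot g$, we have
$$\int g(\omega)x_0y_0\,d\nu_m=\frac1{\langle m\rangle^{2}}\sum_{i,j,i',j'}\mathbb E\,G_{ij}G_{ij'}G_{i'j'}G_{i'j}=\mathbb E\operatorname{tr}\big((MM^{\mathsf T})^2\big)\ge\delta .$$

Any weak limit point $\nu$ of the $\nu_m$ is $\tilde T$-invariant, has first marginal $\mu$, and satisfies the same lower bound. Since $\mu$ is ergodic, almost every ergodic component of $\nu$ has first marginal $\mu$. So there is an ergodic extension in which $\mathbb E\,gx_0y_0>0$.

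In this extension $x_0$ is $\mathcal J_C$-measurable and $y_0$ is $\mathcal J_{C^c}$-measurable. Thus $Q_Cg\ne0$ there, contradicting satedness. ∎

*Proof of Theorem B.* Work in a sated extension. By Lemmas 2(i) and 4,
$$L^2(\mathcal J_B)=K_B\oplus\overline{\sum_{C\text{ a cut of }B}L^2(\mathcal J_C)\otimes L^2(\mathcal J_{B\setminus C})}.\tag{6}$$
By induction on $\#B$, the spaces $H_\pi$, for $\pi$ a partition of $B$, span $L^2(\mathcal J_B)$. They are orthogonal by (5). The case $B=[d]$ is the first assertion.

Now take the filtration of Lemma 1 in the extension, and let $q\in B$. By (3), $P^q$ preserves $L^2(\mathcal J_B)$ and the second summand of (6). Being self-adjoint, it preserves $K_B$. By (3) again, it acts on $H_\pi$ only through the tensor factor whose block contains $q$.

Since $f$ is fixed by every $P^q$, so is its component in $H_\pi$. That component therefore lies in $\bigotimes_{B\in\pi}(K_B\cap\mathcal M_B)$. Expanding in orthonormal bases $(g^B_k)_k$ of $K_B\cap\mathcal M_B$ gives (1). ∎

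## 4. A central limit theorem for flat arrays

Fix a system and a filtration. All weights in this section have finite support. For an array $y$ on $\mathbb Z^B$ and $A\subset B$, let $\Sigma_Ay$ be the array on $\mathbb Z^{B\setminus A}$ obtained by summing over the coordinates in $A$.

**Lemma 5.** *For $g\in\mathcal M_B$ and $A\subset B$, the variables $|\Sigma_A(a\cdot g)|^2$ with $|a|=1$ are uniformly integrable.*

*Proof.* They are convex combinations of shifts of the variables $(\sum_{i\in\mathbb Z^A}b(i)U^ig)^2$ with $|b|=1$. So it suffices to treat the latter, which we do by induction on $\#A$. The case $A=\emptyset$ is clear.

Pick $q\in A$ and group the terms according to $i_q=k$. The sum becomes $\sum_kc_ke_k$, where $\sum c_k^2=1$ and the $e_k$ are martingale differences for $(\mathcal F^q_k)_k$. By the induction hypothesis, all the $e_k^2$ belong to one uniformly integrable family.

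Let $e_k'$ be $e_k\mathbf 1_{|e_k|\le L}$ minus its conditional expectation given $\mathcal F^q_{k-1}$. For fixed $L$, Azuma's inequality bounds $\sum c_ke'_k$ in $L^4$, uniformly in $b$. The remainder satisfies
$$\Big\|\sum c_k(e_k-e_k')\Big\|^2\le\sup_k\mathbb E\,e_k^2\mathbf 1_{|e_k|>L},$$
which is uniformly small for large $L$. ∎

The next lemma lets us sum out one coordinate at a time using only second moments.

**Lemma 6.** *For each $n$, let $(D_k)$ be a finite martingale difference sequence of real matrices, whose size may depend on $n$, and let $M=\sum_kD_k$. Let $w_k\ge0$ be numbers, also depending on $n$, with $\sup_n\sum_kw_k<\infty$ and $\max_kw_k\to0$. Put $w(I)=\sum_{k\in I}w_k$. Assume that*
$$\Big|\sum_{k\in I}D_k\Big|^2\le w(I)\,R_{n,I}$$
*for all intervals $I$, where the family $(R_{n,I})$ is uniformly integrable. If $|\sum_kD_k^{\mathsf T}D_k|_{\rm op}\to0$ in probability, then*
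$$\Big|MM^{\mathsf T}-\sum_kD_kD_k^{\mathsf T}\Big|\to0\quad\text{in probability}.$$

*Proof.* Let $M_k$ be the partial sums, $M^*=\max_k|M_k|$, and $V=\sum_k|D_k|^2$. Then $V$ is uniformly integrable, and $M^*$ is bounded in $L^2$ by Doob's inequality. The difference to be estimated is $N+N^{\mathsf T}$, where $N=\sum_kD_kM_{k-1}^{\mathsf T}$. We first show that
$$\Theta:=\sum_k|D_kM_{k-1}^{\mathsf T}|^2\to0\quad\text{in probability}.$$

Fix $\delta>0$. For large $n$, divide the indices into at most $L_\delta$ consecutive intervals $I_j$ with $w(I_j)\le2\delta$, where $L_\delta$ does not depend on $n$. Put
$$t_j=\min I_j-1,\qquad \kappa=\max_j\max_{k\in I_j}|M_k-M_{t_j}|,\qquad \psi(x)=\sup_{n,I}\mathbb E\,R_{n,I}\mathbf 1_{R_{n,I}>x}.$$
Doob's inequality for the submartingales $(|M_k-M_{t_j}|-\epsilon)_+^2$ gives
$$\mathbb P(\kappa>2\epsilon)\le\epsilon^{-2}\,\psi\big(\epsilon^2/(2\delta)\big)\sum_kw_k .$$
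For each $\epsilon>0$, this bound tends to $0$ with $\delta$, uniformly in $n$.

For any matrix $F$ of the right size, $\sum_k|D_kF^{\mathsf T}|^2\le|\sum_kD_k^{\mathsf T}D_k|_{\rm op}|F|^2$. Replacing $M_{k-1}$ by $M_{t_j}$ for $k\in I_j$, we obtain
$$\Theta\le2L_\delta\Big|\sum_kD_k^{\mathsf T}D_k\Big|_{\rm op}(M^*)^2+2\kappa^2V .$$
Let $n\to\infty$ and then $\delta\to0$. This proves that $\Theta\to0$ in probability.

Finally, put $N'=\sum_kD_kM_{k-1}^{\mathsf T}\mathbf 1_{|M_{k-1}|\le L}$. Its terms are orthogonal, so $\mathbb E|N'|^2\le\mathbb E\min(\Theta,L^2V)$. This tends to $0$ by uniform integrability. Also $\mathbb P(N\ne N')\le\mathbb P(M^*>L)$, which is uniformly small for large $L$. ∎

We use McLeish's theorem [Mc] in the following form. If $(e_{n,k})_k$ are finite martingale difference sequences with $\mathbb E\max_ke_{n,k}^2\to0$, and $\sum_ke_{n,k}^2$ converges in probability to a constant $s^2$, then $\sum_ke_{n,k}\Rightarrow N(0,s^2)$.

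**Proposition 7.** *For each nonempty $B\subset[d]$, let $Y_n^B=\sum_sa_n^{s}\cdot g_s$ be a sum of a fixed finite number of arrays, where $g_s\in\mathcal M_B$ and $(a^s_n)_n$ is admissible on $\mathbb Z^B$. Assume that $\mathbb E|Y_n^B|^2\to\sigma_B^2$, and that $|Y_n^B|_C\to0$ in probability for every cut $C$ of $B$. Then the sums $\Sigma_BY_n^B$ converge jointly in law to independent variables $N(0,\sigma_B^2)$.*

*Proof.* We suppress $n$. Limits of random variables are in probability.

*Step 1: $|Y^B|^2\to\sigma_B^2$.* We have
$$|Y^B|^2=\sum_{s,t}\sum_ia^s(i)a^t(i)\,U^i(g_sg_t).$$
By Cauchy–Schwarz, each weight $p=a^sa^t$ is bounded in $\ell^1$, and $p-\tau^jp\to0$ in $\ell^1$. Hence $\sum_ip(i)U^ih\to0$ in $L^1$ whenever $h=h'-U^jh'$ with $h'\in L^1(\mathcal J_B)$ and $j\in\mathbb Z^B$. By ergodicity such functions span a dense subspace of the centered functions in $L^1(\mathcal J_B)$. So $|Y^B|^2-\mathbb E|Y^B|^2\to0$.

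For later use, fix $q\in B$ and put $w_k=\sum_s\sum_{i:\,i_q=k}a^s(i)^2$. The same $\ell^1$ estimate gives
$$\max_kw_k\le\sum_k|w_{k+1}-w_k|\to0.\tag{7}$$

*Step 2: for every $A\subsetneq B$,*
$$|\Sigma_AY^B|^2\to\sigma_B^2,\qquad|\Sigma_AY^B|_C\to0\quad\text{for all cuts }C\text{ of }B\setminus A.\tag{8}$$
This holds for $A=\emptyset$. Suppose it holds for $A$, and put $Y=\Sigma_AY^B$. Let $q\in B\setminus A$ be such that $B'=B\setminus(A\cup\{q\})$ is nonempty.

Take $C\subsetneq B'$, possibly empty. View the slice $\{i_q=k\}$ of $Y$ as a matrix $D_k$ with rows indexed by $\mathbb Z^C$ and columns by $\mathbb Z^{B'\setminus C}$. The $D_k$ are martingale differences with sum $M=\Sigma_{A\cup\{q\}}Y^B$, and
$$\Big|\sum_kD_k^{\mathsf T}D_k\Big|_{\rm op}=|Y|^2_{C\cup\{q\}}\to0 .$$
The other hypotheses of Lemma 6 follow from (7) and from Lemma 5 applied to the weights $a^s\mathbf 1_{i_q\in I}$.

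For $C=\emptyset$ the matrices have one row, and Lemma 6 gives $|M|^2-|Y|^2\to0$. For $C\ne\emptyset$ it gives
$$|M|_{\rm op}^2\le\Big|\sum_kD_kD_k^{\mathsf T}\Big|_{\rm op}+o(1)=|Y|_C^2+o(1)\to0 .$$
This proves (8) for $A\cup\{q\}$.

*Step 3: cross terms.* Fix $q$. For $B\ni q$, put $v^B=\Sigma_{B\setminus\{q\}}Y^B\in\ell^2(\mathbb Z)$. By (8), $|v^B|^2\to\sigma_B^2$. We claim that $\langle v^B,v^{B'}\rangle\to0$ for distinct $B,B'\ni q$.

We may assume that there is $r\in B\setminus B'$. The matrix $G=\Sigma_{B\setminus\{q,r\}}Y^B$ has rows $G_l$ indexed by $l=i_r$. They are martingale differences in direction $r$, with sum $v^B$. The vector $v^{B'}$ is $\mathcal I_r$-measurable. Therefore
$$\mathbb E\,\langle v^B,v^{B'}\rangle^2\mathbf 1_{|v^{B'}|\le L}=\mathbb E\sum_l\langle G_l,v^{B'}\rangle^2\mathbf 1_{|v^{B'}|\le L}\le L^2\,\mathbb E|G|^2_{\rm op}.$$
The right side tends to $0$ by (8) and Lemma 5. Since $|v^{B'}|$ is bounded in $L^2$, the claim follows.

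*Step 4: conclusion.* Fix real numbers $\theta_B$, and put
$$e^q_k=\sum_{\max B=q}\theta_Bv^B(k),\qquad \Lambda_q=\sum_ke_k^q,\qquad s_q^2=\sum_{\max B=q}\theta_B^2\sigma_B^2 .$$
The $e^q_k$ are martingale differences in direction $q$. By Step 3, $\sum_k(e_k^q)^2\to s_q^2$. By Lemma 5 and (7), each $v^B$ satisfies the Lindeberg condition, so $\mathbb E\max_k(e_k^q)^2\to0$.

These properties persist when the measure is given a density proportional to an $\mathcal I_q$-measurable function $\zeta_n$ with values in $[1,3]$. McLeish's theorem under these measures gives
$$\mathbb E\,\zeta_n\big(e^{\mathrm i\Lambda_q}-e^{-s_q^2/2}\big)\to0 .$$
By linearity this holds for all uniformly bounded, complex, $\mathcal I_q$-measurable $\zeta_n$.

Take $\zeta_n=\exp(\mathrm i(\Lambda_1+\dots+\Lambda_{q-1}))$, which is $\mathcal I_q$-measurable. Induction on $q$ gives
$$\mathbb E\exp\Big(\mathrm i\sum_B\theta_B\,\Sigma_BY^B\Big)\to\exp\Big(-\tfrac12\sum_B\theta_B^2\sigma_B^2\Big).\qquad∎$$

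## 5. Comparison with the Gaussian model

Admissible weights have a decomposition parallel to Theorem B.

**Lemma 8.** *Let $(a_n)$ be admissible on $\mathbb Z^d$ and let $\delta>0$. Along a subsequence, $|a_n-b_n|\le\delta$, where $b_n$ is a sum of a fixed finite number of products $\bigotimes_{A\in\rho}b^A_n$. In each product, $\rho$ is a fixed partition of $[d]$, each $(b_n^A)$ is admissible on $\mathbb Z^A$ with finite supports, and $|b_n^A|_C\to0$ for every cut $C$ of $A$.*

*Proof.* Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Let $\mathcal W_B$ be the space of bounded sequences $(c_n)$ in $\ell^2(\mathbb Z^B)$ with $\lim_{\mathcal U}|c_n-\tau^jc_n|=0$ for all $j$, modulo those with $\lim_{\mathcal U}|c_n|=0$. It is a closed subspace of the ultrapower of $\ell^2(\mathbb Z^B)$, hence a Hilbert space. Every element has a representative with finite supports. Call $c\in\mathcal W_B$ *flat* if $\lim_{\mathcal U}|c_n|_C=0$ for all cuts $C$ of $B$.

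Suppose that $s=\lim_{\mathcal U}s_n>0$, where $s_n=|c_n|_C$ for some cut $C$. Choose unit singular vectors with $c_ny_n=s_nx_n$ and $c_n^{\mathsf T}x_n=s_ny_n$. For $j\in\mathbb Z^C$ we have $s_n|x_n-\tau^jx_n|\le|c_n-\tau^jc_n|$, and similarly for $y_n$. So $x\in\mathcal W_C$, $y\in\mathcal W_{B\setminus C}$, and $\langle c,x\otimes y\rangle=s\neq0$.

Thus an element of $\mathcal W_B$ orthogonal to all products $x\otimes y$, over all cuts, is flat. By induction on $\#B$, the products of flat elements over partitions of $B$ span a dense subspace of $\mathcal W_B$.

Approximate $a\in\mathcal W_{[d]}$ within $\delta/2$ by a finite sum of such products. Only finitely many $\mathcal U$-limits are now involved, because admissibility need only be checked on the generators. Choose a subsequence along which they are ordinary limits. ∎

The *Gaussian system* is the space of the variables $\xi^B_{j,k}$, with $U^i\xi^B_{j,k}=\xi^B_{j+i_B,k}$. It is ergodic because $T_1\cdots T_d$ is a Bernoulli shift. Here $\mathcal I_q=\sigma(\xi^B:q\notin B)$, so
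$$\mathcal F^q_l=\sigma(\xi^B_{j,k}:\ q\notin B\text{ or }j_q\le l)$$
is a filtration.

An $N_1\times N_2$ standard Gaussian matrix $G$ satisfies
$$\mathbb E|G|_{\rm op}^4\le\mathbb E\operatorname{tr}\big((GG^{\mathsf T})^2\big)=N_1N_2(N_1+N_2+1).$$
Hence $(\xi^B_{0,k})_k$ is an orthonormal family in $K_B\cap\mathcal M_B$, and $Z_0^\alpha$ has the form (1).

**Proposition 9.** *In any system with a filtration, let $f$ be given by (1), with $(g_k^B)_k$ orthonormal in $K_B\cap\mathcal M_B$. Then for all admissible weights,*
$$\Delta(a_n):=\mathbb E\,e^{\mathrm iS(a_n,f)}-\mathbb E\,e^{\mathrm iS(a_n,Z^\alpha_0)}\to0 .$$

*Proof.* By (3) and (5), the products in (1) are orthonormal elements of $\mathcal M_{[d]}$. By (2) we may therefore assume that $\alpha$ has finite support. Also by (2), $|\Delta(a)-\Delta(b)|\le2\|f\|\,|a-b|$.

If the assertion fails, pass to a subsequence on which $|\Delta(a_n)|$ is bounded below, and apply Lemma 8 with small $\delta$. It then suffices to show that $\Delta(b_n)\to0$ along a further subsequence.

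Expand $S(b_n,f)$ bilinearly. Each term involves a partition $\rho$ from the weights and a partition $\pi$ from the function. Let $\rho\vee\pi$ be their finest common coarsening. The term factorizes:
$$S\Big(\bigotimes_{A\in\rho}b_n^A,\ \prod_{B\in\pi}g^B_{k_B}\Big)=\prod_{R\in\rho\vee\pi}S(c_n^R,h^R),$$
where
$$c_n^R=\bigotimes_{A\in\rho,\,A\subset R}b^A_n,\qquad h^R=\prod_{B\in\pi,\,B\subset R}g^B_{k_B}\in\mathcal M_R .$$
The weights $c_n^R$ are admissible.

Every cut $C$ of $R$ splits a block of $\pi$ or a block of $\rho$. In both cases $\mathbb E|c_n^R\cdot h^R|_C^2\to0$:

* If $C$ splits a block of $\pi$, apply Lemma 2(ii) and (iii).
* Otherwise $h^R\in L^2(\mathcal J_C\vee\mathcal J_{R\setminus C})$ and $C$ splits a block of $\rho$. Then $|c_n^R|_C\to0$, and Lemma 2(iv) applies.

Thus $S(b_n,f)$ is a fixed polynomial in finitely many variables $S(c_n,h)$, each attached to a set $R$ and coming from an array that is small along all cuts of $R$. Pass to a subsequence on which all inner products $\langle c_n,c'_n\rangle$ between weights on the same $R$ converge.

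By Proposition 7 and the Cramér–Wold device, these variables converge jointly to a centered Gaussian vector. Coordinates attached to different sets $R$ are independent. Coordinates attached to the same $R$ have covariance
$$\langle h,h'\rangle\,\lim_n\langle c_n,c_n'\rangle .$$
By (5), $\langle h,h'\rangle$ equals $1$ if $h$ and $h'$ have the same blocks and labels $k_B$, and equals $0$ otherwise.

So neither the polynomial nor the covariance depends on the system. The same argument in the Gaussian system gives the same limit for $S(b_n,Z_0^\alpha)$. ∎

## 6. Proofs of the remaining results

### Proof of Theorem A

**(a)** Realize $X$ on its shift space. Apply Theorem B to $f=X_0$; its proof gives $g^B_k\in K_B\cap\mathcal M_B$. Then apply Proposition 9.

**(b)** Write $\lfloor mt\rfloor=(\lfloor m_qt_q\rfloor)_q$. Fixed linear combinations of the weights $\langle m\rangle^{-1/2}\mathbf 1_{[\mathbf 1,\lfloor mt\rfloor]}$ are admissible along any sequence $m\to\infty$. By Brownian scaling, the normalized partial sum process of $Z^\alpha$ has the law of $t\mapsto\mathcal Z^\alpha(\lfloor mt\rfloor/m)$. Since $\mathcal Z^\alpha$ is continuous in $L^2$, part (a) gives convergence of the finite-dimensional distributions.

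For tightness, put $S_m^*=\max_{j\le m}|S_j|$. For $c\ge 0$, the field $(|S_j|-c)_+$ is a submartingale in each coordinate, and so are its maxima over other coordinates. Applying Doob's inequality $d$ times gives
$$\|(S_m^*-c)_+\|\le2^d\,\|(|S_m|-c)_+\|.\tag{9}$$
By Lemma 5, the variables $R_m=(S_m^*)^2/\langle m\rangle$ are therefore uniformly integrable. Put $\psi(x)=\sup_m\mathbb E\,R_m\mathbf 1_{R_m>x}$.

Fix $q$ and $\delta>0$. Cover $[\mathbf 1,m]$ by at most $1+1/\delta$ slabs of thickness $\lceil\delta m_q\rceil$ in direction $q$. Each is a translate of a box $[\mathbf 1,m']$, and $\langle m'\rangle\le2\delta\langle m\rangle$ for large $m$.

If $s,t$ differ only in coordinate $q$, and by at most $\delta$, then $|S_{\lfloor ms\rfloor}-S_{\lfloor mt\rfloor}|$ is at most three times the largest of the corresponding translates of $S^*_{m'}$. So the probability that some such increment exceeds $3\epsilon\langle m\rangle^{1/2}$ is at most
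$$(1+1/\delta)\,\mathbb P\big(S^*_{m'}>\epsilon\langle m\rangle^{1/2}\big)\le2(1+\delta)\,\epsilon^{-2}\,\psi\big(\epsilon^2/(2\delta)\big).$$
This tends to $0$ with $\delta$. Summing over $q$ controls the uniform modulus of continuity. This gives tightness and continuity of the limit.

**(c)** The field $Z^\alpha$ is an ergodic field of orthomartingale differences for the commuting filtration $\mathcal F_i=\sigma(\xi^B_{j,k}:j\le i_B)$. By scaling, its limit is $\mathcal Z^\alpha$. Scaling also shows that the laws of $Z^\alpha$ and $\mathcal Z^\alpha$ determine each other.

Applying isometries $V_B$ to the coefficients amounts to replacing the $\xi^B_{j,k}$ by other independent standard normals. It therefore does not change the law.

Conversely, suppose that $Z^\alpha$ and $Z^\beta$ have the same law. Join two copies of the Gaussian system, with variables $\xi$ and $\xi'$, relatively independently over this common factor. Almost every ergodic component is a system that extends both copies and in which $Z_0^\alpha(\xi)=Z_0^\beta(\xi')$.

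In such a system, $(\xi^B_{0,k})_k$ and $(\xi'^B_{0,k})_k$ are orthonormal families in $K_B\cong\ell^2$. They define isometries $V_B$ and $V'_B$. By (5), the components of $Z_0^\alpha(\xi)$ and $Z_0^\beta(\xi')$ in each $H_\pi$ agree, which is the required identity. ∎

### Proof of Theorem C

**(a)** Take $\alpha$ from (1). Conditions 2 and 3 are equivalent by (5), and 2 clearly implies 1.

Assume 1, so that $Z_0^\alpha$ has law $N(0,\sigma^2)$. For a finitely supported vector $x=(x^B_k)$, shift each $\xi^B_{0,k}$ by $x^B_k$. The shifted measure has relative entropy $|x|^2/2$, and under it $Z_0^\alpha$ has mean
$$p(x)=\sum_\pi\sum_k\alpha_\pi(k)\prod_{B\in\pi}x^B_{k_B}.$$
The entropy inequality gives, for all real $\lambda$,
$$\lambda p(x)\le\tfrac12|x|^2+\log\mathbb E\,e^{\lambda Z_0^\alpha}=\tfrac12|x|^2+\tfrac12\lambda^2\sigma^2 .$$
Hence $|p(x)|\le\sigma|x|$. So in any finite set of variables the polynomial $p$ has degree at most one. This is condition 2.

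**(b)** Let $g$ be a nonzero $B$-difference and $g'$ a nonzero $B^c$-difference. By independence, $gg'$ generates a martingale difference field. The matrix $u_m\cdot(gg')$ has rank at most one along $B$, so $\mathbb E|u_m\cdot(gg')|_B^2=\|g\|^2\|g'\|^2>0$. By (a), the limit is not normal.

Conversely, let $f$ have a non-normal limit. By (a), $f$ is not flat along some cut $B$, and by transposition it is not flat along $B^c$. Use the filtration of Lemma 1 in the original system. By symmetry it suffices to prove that $\mathcal M_B\ne\{0\}$. Suppose that $\mathcal M_B=\{0\}$.

Let $h=f\mathbf 1_{|f|\le L}$ and $j\in\mathbb N^B$. For $q\in B$, the function $U^{-j}h$ is bounded and $\mathcal F^q_{-1}$-measurable, so $P^q$ fixes $f\,U^{-j}h$. It also fixes the averages of this product over $\mathbb Z^{B^c}$. Hence
$$\mathbb E(f\,U^{-j}h\mid\mathcal J_B)\in\mathcal M_B=\{0\}.$$

This conditional expectation remains zero in a sated extension. There, for every $x\in L^\infty(\mathcal J_B)$, we get $\mathbb E[fx\,U^{-j}(hx)]=0$. Average over $j\in\mathbb N^B$ and then let $L\to\infty$. This gives
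$$\|\mathbb E(fx\mid\mathcal J_{B^c})\|^2=0 .$$
So $Q_Bf=0$ in the extension. By Lemma 4, $f$ is flat along $B$, a contradiction. ∎

### Proof of Theorem D

**(a)** Apply the singular value decomposition to the component of $X_0$ in $K_{\{1\}}\otimes K_{\{2\}}$. Then (1) becomes
$$X_0=g+\sum_k\lambda_kg_kg_k',\qquad\lambda_1\ge\lambda_2\ge\dots\ge0,$$
with $g\in K_{\{1,2\}}$ and orthonormal families $(g_k)$ in $K_{\{1\}}$ and $(g'_k)$ in $K_{\{2\}}$. Theorem A gives the stated limit with $\sigma=\|g\|$.

It remains to identify the $\lambda_k$. The matrix $u_m\cdot g$ tends to $0$ in operator norm. By (4), the terms with $k>L$ contribute a matrix whose mean square norm is at most $\sum_{k>L}\lambda_k^2$. By the ergodic theorem, the vectors $u_{m_1}\cdot g_k$ ($k\le L$) are asymptotically orthonormal, and so are the vectors $u_{m_2}\cdot g'_k$. Hence the singular values of the sum of the first $L$ terms tend to $\lambda_1,\dots,\lambda_L,0,\dots$. Singular values are $1$-Lipschitz for the operator norm, so letting $L\to\infty$ finishes the proof.

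**(b)** Take the product of the sated extension with two independent copies $\varepsilon,\tilde\varepsilon$ of the signs, where $T_q$ shifts only $\varepsilon^q$ and $\tilde\varepsilon^q$. The action on the signs is weakly mixing, so the product is ergodic. Adjoin to $\mathcal F_l^q$ the signs $\varepsilon^r_k,\tilde\varepsilon^r_k$ with $r\neq q$ or $k\le l$. This gives a filtration on the product.

Put $\varepsilon^B=\prod_{q\in B}\varepsilon^q_0$, and define $\tilde\varepsilon^B$ likewise. Changing the signs of rows and columns preserves operator norms. So the functions $g_k^B\varepsilon^B$ and $g_k^B\tilde\varepsilon^B$ together form an orthonormal family in $K_B\cap\mathcal M_B$.

Let $\Phi_n$ be the conditional expectation in the statement, and let $\varphi_n$ be the deterministic term. Proposition 9 applied to $X_0\varepsilon^{[d]}$ gives $\mathbb E\Phi_n-\varphi_n\to0$.

The Gaussian model of $X_0\varepsilon^{[d]}-X_0\tilde\varepsilon^{[d]}$ is the difference of two independent copies of $Z^\alpha$. So Proposition 9 also gives $\mathbb E|\Phi_n|^2-|\varphi_n|^2\to0$. Hence $\mathbb E|\Phi_n-\varphi_n|^2\to0$. ∎

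### Proof of Corollary E

We follow the approximation of [VW]. Put $f_j=P_0U^jf$ and $D=\sum_jf_j$. These functions generate martingale difference fields, and $f=\sum_jU^{-j}f_j$. By (2) and dominated convergence,
$$\|S(a_n,f)-S(a_n,D)\|\le\sum_j|\tau^ja_n-a_n|\,\|f_j\|\to0 .$$
This proves (a) and the convergence of finite-dimensional distributions.

The modulus of continuity estimate in the proof of Theorem A(b) applies to each $U^{-j}f_j$. By (9), the terms with $|j|>L$ contribute at most $2^d\sum_{|j|>L}\|f_j\|$ to the $L^2$ norm of the supremum of the normalized process. Tightness follows. ∎

### Two remarks

**1. Functions orthogonal to the product factor.** Both [GLV] and [V26] ask in particular which limits occur when $X_0\perp L^2(\mathcal I)$, where $\mathcal I=\bigvee_q\mathcal J_{\{q\}}$. For $d\ge2$, all the limits in Theorem A occur.

To see this, let $\theta_q$ change the sign of every $\xi^B$ with $q\in B$. It sends $Z^\alpha$ to $-Z^\alpha$. In the factor generated by $Z^\alpha$, a $\mathcal J_{\{q\}}$-measurable function depends only on $\xi^{\{q\}}$ and is invariant under $\theta_q\theta_r$ for $r\ne q$. It is therefore invariant under every $\theta_r$. Since $Z^\alpha_0$ is odd under $\theta_1$, we have $\mathbb E(Z_0^\alpha\mid\mathcal I)=0$ in this factor. This also shows why Theorem B needs an extension.

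**2. Non-ergodic fields.** The identity $\mathbb E(fh\mid\mathcal I_q)=0$ in the proof of Lemma 1 does not use ergodicity. Applied to countably many $h$, it shows that almost every ergodic component of a martingale difference field is again such a field. By Theorem A and dominated convergence, the normalized partial sum process of every stationary martingale difference field converges to a mixture of the laws of the processes $\mathcal Z^\alpha$.

## References

[Al] D. Aldous, Representations for partially exchangeable arrays of random variables, *J. Multivariate Anal.* 11 (1981).

[As] O. J. Assaad, Weak limits of multiple Wiener integrals: representation, extraction, and realization, arXiv:2608.12492.

[Au] T. Austin, Pleasant extensions retaining algebraic structure, I, *J. Anal. Math.* 125 (2015).

[CDV] C. Cuny, J. Dedecker, D. Volný, A functional CLT for fields of commuting transformations via martingale approximation, *Zap. Nauchn. Sem. POMI* 441 (2015).

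[dJ] P. de Jong, A central limit theorem for generalized multilinear forms, *J. Multivariate Anal.* 34 (1990).

[GLV] D. Giraudo, E. Lesigne, D. Volný, What can be the limit in the CLT for a field of martingale differences?, arXiv:2405.14447.

[Ho] B. Host, Ergodic seminorms for commuting transformations and applications, *Studia Math.* 195 (2009).

[Ka] O. Kallenberg, Random arrays and functionals with multivariate rotational symmetries, *Probab. Theory Related Fields* 103 (1995).

[KVW] J. Klicnarová, D. Volný, Y. Wang, Limit theorems for weighted Bernoulli random fields under Hannan's condition, *Stochastic Process. Appl.* 126 (2016).

[Mc] D. L. McLeish, Dependent central limit theorems and invariance principles, *Ann. Probab.* 2 (1974).

[Me] K. Menzel, Bootstrap with cluster-dependence in two or more dimensions, *Econometrica* 89 (2021).

[NP] D. Nualart, G. Peccati, Central limit theorems for sequences of multiple stochastic integrals, *Ann. Probab.* 33 (2005).

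[V15] D. Volný, A central limit theorem for fields of martingale differences, *C. R. Math. Acad. Sci. Paris* 353 (2015).

[V19] D. Volný, On limit theorems for fields of martingale differences, *Stochastic Process. Appl.* 129 (2019).

[V26] D. Volný, On convergence to non normal laws for ergodic random fields, arXiv:2605.31085.

[VW] D. Volný, Y. Wang, An invariance principle for stationary random fields under Hannan's condition, *Stochastic Process. Appl.* 124 (2014).

[WW] Y. Wang, M. Woodroofe, A new condition for the invariance principle for stationary random fields, *Statist. Sinica* 23 (2013).
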